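\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[On Orthogonality and Quadratic Threshold Functions]
{On Orthogonality and the Influence of Quadratic Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f=\sgn(p)$, where $p$ is a quadratic polynomial on $\{-1,1\}^n$ whose
quadratic terms lie on the edges of a graph $G=(V,E)$. Kim, Maldonado and
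Wellens proved that the total influence of $f$ is at most $\sqrt{\chi_f(G)\,n}$
and at most $\sqrt{n+\sqrt{2|E|n}}$. We derive both bounds in a few lines from
one observation: the influences of $f$ are its inner products with unit vectors
that are orthogonal at nonadjacent vertices. The same lines show that the
squares of the influences sum to at most $\chi_f(G)$. We also verify their
counterexamples to the Gotsman-Linial conjecture by a single edge count, valid
for all odd $n\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{influence} of coordinate $i$ on a boolean function
$f:\{-1,1\}^n\to\{-1,1\}$, and the \emph{total influence} of $f$, are
\[
\Inf_i[f]:=\Pr_x\bigl[f(x)\ne f(x^{\oplus i})\bigr],
\qquad
\I[f]:=\sum_{i=1}^n\Inf_i[f],
\]
where $x$ is uniform and $x^{\oplus i}$ is $x$ with its $i$th coordinate
negated. Upper bounds on $\I[f]$ lead to Fourier concentration and to learning
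algorithms; see \cite{OD}.

A \emph{polynomial threshold function} (PTF) of degree $d$ is the sign of a real
polynomial of degree at most $d$, where we set $\sgn(0)=1$. For $d=1$ and $d=2$
we speak of \emph{linear} and \emph{quadratic} threshold functions (LTFs and
QTFs). No LTF has more influence than majority \cite{ON}, and Gotsman and Linial
proposed an extension to higher degrees. Let $\I_{GL}(n,d)$ be the total
influence of the symmetric degree-$d$ PTF that alternates in sign on the $d+1$
values of $x_1+\dots+x_n$ nearest to zero.

\begin{conj*}[Gotsman-Linial \cite{GL}]
Every degree-$d$ PTF $f$ on $n$ variables has $\I[f]\le\I_{GL}(n,d)$.
\end{conj*}

This was refuted independently by Chapman \cite{Ch} and by Kim, Maldonado and
Wellens \cite{KMW}. We reprove the three theorems of \cite{KMW}, keeping their
numbering. The first concerns the polynomial
\[
P(x,y,z):=2x(1-7y+z)+4y-7y^2+4yz+6z+3z^2 .
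\]

\begin{thm}\label{counter}
Let $n\ge5$ be odd, and let
$f_n:=\sgn P(x_1,\;x_2+\dots+x_{n-2},\;x_{n-1}+x_n)$. Then
\[
\frac{\I[f_n]}{\I_{GL}(n,2)}
=1+\frac{(n-3)(n+1)}{8n^2(n-2)}
=1+\frac1{8n}+O\Bigl(\frac1{n^2}\Bigr).
\]
\end{thm}

These examples leave intact the weak form of the conjecture,
$\I[f]=O(d\sqrt n)$. For fixed $d$, Kane \cite{Kane} proved it up to a power of
$\log n$, and a recent preprint of OpenAI \cite{OAI} proves $\I[f]\le8d\sqrt n$.
The main theorems of \cite{KMW} give explicit bounds for QTFs in terms of which
variables interact. A QTF $f$ is \emph{supported} on a graph $G=([n],E)$ if it
can be written as
\begin{equation}\label{qtf}
f=\sgn(p),\qquad
p(x)=\sum_{\{i,j\}\in E}a_{ij}x_ix_j+\sum_{i=1}^n b_ix_i+c .
\end{equation}
Write $\chi_f(G)$ for the fractional chromatic number of $G$.

\begin{thm}\label{chromatic}
Every QTF $f$ supported on $G$ satisfies $\sum_i\Inf_i[f]^2\le\chi_f(G)$, and
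hence
\[
\I[f]\le\sqrt{\chi_f(G)}\cdot\sqrt n .
\]
\end{thm}

\begin{thm}\label{edges}
Every QTF $f$ supported on $G=([n],E)$ satisfies
\[
\I[f]\le\sqrt{n+\sqrt{2|E|n}} .
\]
\end{thm}

The first inequality in Theorem \ref{chromatic} strengthens the statement in
\cite{KMW}. Both theorems hold with equality for $f=x_1x_2$ on a single edge.
The general bound $16\sqrt n$ from \cite{OAI} does not contain them: it gives
Theorem \ref{edges} only when the average degree is at least $255^2$, and the
bound on $\I[f]$ in Theorem \ref{chromatic} only when $\chi_f(G)\ge256$.

In \cite{KMW}, the chromatic bound is reached through restrictions, a randomized
covering lemma, the influence bound for LTFs, and a random thinning of the
fractional coloring. The edge bound has a separate proof, adapted from Harsha,
Klivans and Meka \cite{HKM}. Here both come from one application of Bessel's
inequality. We use no restrictions, no Fourier expansion and no earlier
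influence bound.

Several ingredients are borrowed. The functions $u_i$ below and Lemma
\ref{key}(a) come from \cite{HKM}. They are used in \cite{KMW} for the edge
bound, together with a symmetric variant of Lemma \ref{key}(b), and our proof of
Theorem \ref{edges} is a shortened form of that argument. The case of LTFs in
Corollary \ref{bessel} is classical (see \cite{OD}). Averaging Bessel's
inequality over a fractional cover is how Lov\'asz \cite{Lov} bounds his theta
function. What we add is that the $u_i$ form an orthonormal representation of
$G$ in the sense of \cite{Lov}, and that this fact drives both theorems.

Section \ref{bounds} proves Theorems \ref{chromatic} and \ref{edges}. Section
\ref{examples} proves Theorem \ref{counter} and applies the same count to
Chapman's quadratic examples.

\section{Influence bounds from the support graph}\label{bounds}

\subsection{Preliminaries}

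We use the inner product $\ip gh:=\E_x[g(x)h(x)]$, for which every boolean
function is a unit vector.

\begin{defn}
A \emph{fractional coloring} of $G$ assigns a weight $w_S\ge0$ to each
independent set $S$ so that $\sum_{S\ni i}w_S\ge1$ for every vertex $i$. The
least possible value of $\sum_Sw_S$ is $\chi_f(G)$.
\end{defn}

\begin{defn}
For $f=\sgn(p)$ as in \eqref{qtf}, put
\[
D_ip:=b_i+\sum_{j:\,\{i,j\}\in E}a_{ij}x_j,\qquad
f_i:=\sgn(D_ip),\qquad
u_i:=x_if_i .
\]
\end{defn}

Thus $f_i$ is an LTF that depends only on the neighbors of $i$. In particular
$u_i$ is \emph{odd in $x_i$}, meaning that $u_i(x^{\oplus i})=-u_i(x)$.

\subsection{Proofs of the main theorems}

\begin{lem}\label{key}
For all $i$ and all $j\ne i$,
\[
\textup{(a)}\quad \ip f{u_i}=\Inf_i[f],
\qquad\qquad
\textup{(b)}\quad |\ip{u_i}{u_j}|\le\Inf_j[f_i].
\]
In particular, $u_i\perp u_j$ when $\{i,j\}\notin E$.
\end{lem}

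\begin{proof}
Let $g$ and $u$ be boolean, with $u$ odd in $x_j$. Whenever
$g(x)=g(x^{\oplus j})$, the contributions of $x$ and $x^{\oplus j}$ to $\ip gu$
cancel. Hence
\begin{equation}\label{cancel}
\ip gu=\E_x\bigl[g(x)u(x)\,\mathbf 1\{g(x)\ne g(x^{\oplus j})\}\bigr].
\end{equation}
If $f(x)\ne f(x^{\oplus i})$, then $p(x)-p(x^{\oplus i})=2x_iD_ip(x)$ is nonzero
and has sign $f(x)$, so $f(x)u_i(x)=1$. Thus \eqref{cancel}, in the direction
$i$, gives (a). For (b), write $\ip{u_i}{u_j}=\ip{f_i}{x_iu_j}$ and apply
\eqref{cancel}, noting that $x_iu_j$ is odd in $x_j$. Finally, $\Inf_j[f_i]=0$
unless $j$ is a neighbor of $i$.
\end{proof}

\begin{cor}\label{bessel}
If $S$ is an independent set of $G$, then $\sum_{i\in S}\Inf_i[f]^2\le1$. In
particular, $\sum_{j=1}^n\Inf_j[g]^2\le1$ for every LTF $g$.
\end{cor}

\begin{proof}
The vectors $(u_i)_{i\in S}$ are orthonormal, so Bessel's inequality gives
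$\sum_{i\in S}\ip f{u_i}^2\le\|f\|^2=1$. An LTF is supported on the edgeless
graph, where we may take $S=[n]$.
\end{proof}

\subsection*{Proof of Theorem \ref{chromatic}}
For an optimal fractional coloring $w$, Cauchy-Schwarz and Corollary
\ref{bessel} give
\[
\frac{\I[f]^2}{n}\le\sum_i\Inf_i[f]^2
\le\sum_Sw_S\sum_{i\in S}\Inf_i[f]^2
\le\sum_Sw_S=\chi_f(G). \tag*{\qed}
\]

\subsection*{Proof of Theorem \ref{edges}}
By Lemma \ref{key},
\[
\I[f]^2=\Bigl\langle f,\sum_iu_i\Bigr\rangle^2
\le\Bigl\|\sum_iu_i\Bigr\|^2
\le n+\sum_{(i,j):\,\{i,j\}\in E}\Inf_j[f_i].
\]
The last sum has $2|E|$ terms. Their squares add up to at most $n$, by Corollary
\ref{bessel} applied to each of the $n$ LTFs $f_i$. By Cauchy-Schwarz, the sum
is at most $\sqrt{2|E|n}$. \qed

\begin{rmk}
Lov\'asz \cite{Lov} showed that his theta function satisfies
$\vartheta(\overline G)=\max\sum_i\ip{v}{v_i}^2$, the maximum being over unit
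vectors $v,v_1,\dots,v_n$ with $v_i\perp v_j$ for distinct nonadjacent vertices
$i,j$ of $G$. So Lemma \ref{key} immediately gives
\[
\sum_i\Inf_i[f]^2\le\vartheta(\overline G).
\]
This is never weaker than Theorem \ref{chromatic} and can be stronger: for the
pentagon, $\vartheta(\overline G)=\sqrt5$ while $\chi_f(G)=5/2$.
\end{rmk}

\section{Counting edges in the counterexamples}\label{examples}

The proof in \cite{KMW} computes the influences of three groups of coordinates
separately for $n\ge9$, and evaluates $n=5,7$ directly. It is quicker to count
the edges that stay \emph{inside} the set $A=\{f=1\}$, because these occur in
very few places. If there are $e(A)$ of them, then $n|A|-2e(A)$ edges of the
cube leave $A$, which gives the standard identity
\begin{equation}\label{boundary}
2^{n-1}\,\I[f]=n|A|-2e(A).
\end{equation}

Let $s:=x_1+\dots+x_n$, which changes by $2$ along each edge. For odd $n$, the
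conjectured maximizer $\sgn(s(s-2))$ is negative exactly on the layer
$L=\{s=1\}$. This layer contains no edges, so
\begin{equation}\label{layer}
2^{n-1}\,\I_{GL}(n,2)=n|L|.
\end{equation}

\subsection*{Proof of Theorem \ref{counter}}
Write $n=2k+3$, $y=x_2+\dots+x_{n-2}$ and $z=x_{n-1}+x_n$. Let
$B_t:=\binom{2k}{k+t}$, the number of ways to have $y=2t$, or to have $y=-2t$.
(For $k=1$, $B_2=0$.) For fixed $(x_1,z)$, the polynomial $P$ is a concave
quadratic in the even integer $y$, and it is never zero, being $2$ modulo $4$.
Table \ref{signs} lists where it is positive, and so describes $A=\{f_n=1\}$.

\begin{table}[!ht]
\centering
\begin{tabular}{cccc}
\toprule
$(x_1,z)$ & $P(x_1,y,z)$ & $y$ with $P>0$ & number of points\\
\midrule
$(1,2)$   & $30-2y-7y^2$  & $-2,\ \mathbf 0$    & $B_1+B_0$\\
$(1,0)$   & $2-10y-7y^2$  & $0$                 & $2B_0$\\
$(1,-2)$  & $-2-18y-7y^2$ & $-2$                & $B_1$\\
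$(-1,2)$  & $18+26y-7y^2$ & $0,\ \mathbf 2,\ 4$ & $B_0+B_1+B_2$\\
$(-1,0)$  & $-2+18y-7y^2$ & $2$                 & $2B_1$\\
$(-1,-2)$ & $2+10y-7y^2$  & $0$                 & $B_0$\\
\bottomrule
\end{tabular}
\medskip
\caption{The set $A$. The two bold entries have $s=3$; all others have
$s\equiv1\pmod4$.}
\label{signs}
\end{table}

Every edge inside $A$ has exactly one endpoint in a bold entry, since its
endpoints differ in $s$ modulo $4$. Each of the $B_0$ points with
$(x_1,y,z)=(1,0,2)$ has $k+3$ neighbors in $A$: all but the $k$ that raise $y$.
Each of the $B_1$ points with $(x_1,y,z)=(-1,2,2)$ has $2k+2$ neighbors in $A$:
all but the one that flips $x_1$. Therefore
\[
|A|=5B_0+5B_1+B_2,\qquad e(A)=(k+3)B_0+(2k+2)B_1 .
\]
By Vandermonde's identity, $|L|=\binom{2k+3}{k+2}=3B_0+4B_1+B_2$. Subtracting
\eqref{layer} from \eqref{boundary} and using $kB_0=(k+1)B_1$, we get
\[
2^{n-1}\bigl(\I[f_n]-\I_{GL}(n,2)\bigr)
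=(2k+3)(2B_0+B_1)-2e(A)
=2kB_0-(2k+1)B_1=B_1 .
\]
Hence the ratio in the theorem exceeds $1$ by
\[
\frac{B_1}{n|L|}=\frac{k(k+1)(k+2)}{n(2k+1)(2k+2)(2k+3)}
=\frac{(n-3)(n+1)}{8n^2(n-2)}. \tag*{\qed}
\]

\subsection{Discussion}
Chapman \cite{Ch} found a different quadratic family for odd $n\ge5$, with a
larger excess when $n\ge7$, and evaluated it by summing over nine classes of
boundary edges. With \eqref{boundary}, one class of points is enough.

Put $y=x_3+\dots+x_n$. After negating $x_1$, $x_2$ and the output, his function
is the one whose positive set is
\[
A=\{\,|y|=1,\ s\ne1\,\}.
\]
It is the QTF $\sgn\bigl((s-1)^2+4-5y^2\bigr)$, because $|s-1|\le2|y|$ when
$|y|\ge3$. Let $m=\binom{n-2}{(n-1)/2}$, so that $|A|=5m$ and $|L|=4nm/(n+1)$.
All points of $A$ have $s\equiv3\pmod4$, except for the $m$ points with
$x_1=x_2=y=-1$, and each of those has $2+(n-1)/2$ neighbors in $A$. Hence
$2e(A)=(n+3)m$, and the ratio of the influence to $\I_{GL}(n,2)$ is
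\[
\frac{5nm-(n+3)m}{4n^2m/(n+1)}=1+\frac{n-3}{4n^2}.
\]

\begin{thebibliography}{9}

\bibitem{Ch}
B.~Chapman, \emph{The Gotsman-Linial conjecture is false}, Proc.\ 29th ACM-SIAM
Symposium on Discrete Algorithms (2018), 692--699; arXiv:2108.02288.

\bibitem{GL}
C.~Gotsman and N.~Linial, \emph{Spectral properties of threshold functions},
Combinatorica \textbf{14} (1994), 35--50.

\bibitem{HKM}
P.~Harsha, A.~Klivans and R.~Meka, \emph{Bounding the sensitivity of polynomial
threshold functions}, Theory of Computing \textbf{10} (2014), 1--26.

\bibitem{Kane}
D.~M.~Kane, \emph{The correct exponent for the Gotsman-Linial conjecture},
Computational Complexity \textbf{23} (2014), 151--175.

\bibitem{KMW}
H.~W.~Kim, C.~Maldonado and J.~Wellens, \emph{On graphs and the Gotsman-Linial
conjecture for $d=2$}, arXiv:1709.06650 (2017).

\bibitem{Lov}
L.~Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans.\ Inform.\
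Theory \textbf{25} (1979), 1--7.

\bibitem{OD}
R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press,
2014.

\bibitem{ON}
P.~E.~O'Neil, \emph{Hyperplane cuts of an $n$-cube}, Discrete Math.\ \textbf{1}
(1971), 193--195.

\bibitem{OAI}
OpenAI, \emph{Average sensitivity of polynomial threshold functions}, preprint,
September 25, 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
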